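\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\smax}{s_{\max}}
\newcommand{\myparagraph}[1]{{\vspace*{0.06in}\noindent{\bf #1~}}}

\title{Homology Classes That Survive in Nerves, Mappers, and Reeb Spaces: Sharp Bounds in All Dimensions}
\author{Claude}
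\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nerves of covers, and the mappers built from them, summarize a space at a chosen scale, and some homology is lost in the process. For a path-connected cover $\U$ of a pseudometric space $X$, Dey, M\'emoli and Wang located this loss in dimension one. The generators in a minimal basis of $H_1(X)$ die in the nerve if they are smaller than the Lebesgue number of $\U$, and they stay independent if they are larger than $4\smax(\U)$, where $\smax(\U)$ is the largest diameter of a cover element.

We extend this demarcation to $H_k(X)$ for every $k$, with no further assumption on the cover. Classes are measured by a homological form of Urysohn width, which agrees with the earlier notion of size on a minimal basis of $H_1(X)$. A class dies if its width is below the Lebesgue number, and it survives if its width exceeds $2\smax(\U)$. Both thresholds are optimal in every dimension.

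For geodesic spaces we also determine the optimal constant in the second threshold. It is $1$ for $k=1$, $3/2$ for $k=2$, and $2$ for all $k\ge 3$. As applications, we bound the death times of the classes of $H_k(X)$ in a multiscale mapper, and we show that the classes lost in the Reeb space of a tame map are exactly those of width zero.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A summary of a data set is easier to trust when one knows which features it is bound to retain. Several topological summaries are obtained by covering the domain $X$ with connected pieces and recording how the pieces meet. The mapper \cite{SMC07} of a map $f:X\to Z$ is the nerve of such a cover, pulled back from $Z$. The multiscale mapper \cite{DMW16} follows these nerves as the cover becomes coarser, and the Reeb space \cite{EHP08} plays the role of the summary at scale zero. Each of these structures receives a natural map from $X$, and we would like to know which homology classes this map destroys.

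Dey, M\'emoli and Wang \cite{DMW17} studied the question for $H_1$. Let $\U$ be a cover of a pseudometric space $X$ by path-connected open sets, with Lebesgue number $\lambda(\U)$ and largest diameter $\smax(\U)$. They showed that $H_1(X)$ surjects onto the first homology of the nerve $N(\U)$. They also showed that, in a basis of cycles of least total diameter, the cycles of diameter below $\lambda(\U)$ die, while those of diameter above $4\smax(\U)$ remain linearly independent \cite[Section 4.1]{DMW17}.

There are two obstacles to a similar analysis in higher dimensions. The first, pointed out in \cite{DMW17}, is that surjectivity fails for $H_2$. The second is that diameter no longer predicts survival. If a long thin torus is covered by short annular bands, the nerve is a circle and the fundamental class dies, although every cycle representing it has the diameter of the whole torus.

Related work has proceeded along three lines. In dimension one, Brazas and Fabel \cite{BF14} proved that the kernel of $\pi_1(X)\to\pi_1(|N(\U)|)$ is normally generated by loops made of two paths, each lying in one cover element. Exact descriptions are known for the \v{C}ech filtrations of metric graphs \cite{GGP18}, for the \v{C}ech and Rips filtrations of geodesic spaces \cite{Virk}, and for mappers of real-valued functions \cite{CO18}.

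In higher dimensions, the nerve theorems of Meshulam \cite{Mes01} and Bj\"orner \cite{Bj03} and their refinements \cite{Gil22,MM18,Ram23} compare $X$ with $N(\U)$ when suitable homology or homotopy groups of the cover elements and of their intersections or unions vanish. A mapper cover comes with no such guarantee beyond the connectedness of its elements.

The third line comes from metric geometry. Gromov \cite{Gro83} bounded the filling radius of a manifold by its Urysohn width, and widths are used in \cite{AC21,BCM24} to bound the lifespans of persistent classes from above. In the opposite direction, Nabutovsky, Rotman and Sabourau \cite{NRS21} showed that a closed Riemannian manifold can be swept out by graphs whose length is at most a dimensional constant times its filling radius. Their sweepouts are carried by an auxiliary complex that maps to the manifold, and we borrow this idea in our definition of width.

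\myparagraph{New work.}
We show that the first obstacle has no bearing on which classes of $X$ survive, and that the second one disappears when classes are measured suitably. The \emph{width} $w(c)$ of a class $c\in H_k(X)$ is, informally, the least $r$ such that $c$ can be swept out by a $(k-1)$-dimensional family of sets of diameter at most $r$. For $k=1$ it recovers the sizes used in \cite{DMW17}. In Section~\ref{sec:nerves} we prove that, for every path-connected cover and every $k\geq1$,
\[
w(c)<\lambda(\U)\ \Longrightarrow\ c\text{ dies in }N(\U)\ \Longrightarrow\ w(c)\le 2\smax(\U)
\]
(Theorem~\ref{thm:main}). The first implication follows a familiar pattern, and the second one is the main point. It requires no acyclicity of the cover and no relation between the pseudometric and lengths of paths, so it applies to the map-induced pseudometrics used for mappers. The constant $2$ is optimal for each $k$, already for mappers of smooth maps (Proposition~\ref{prop:torus}).

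In Section~\ref{sec:geodesic} we find the optimal constant for geodesic spaces (Theorem~\ref{thm:geodesic}). It is
\[
\kappa_1=1,\qquad \kappa_2=\tfrac32,\qquad \kappa_k=2\quad\text{for }k\ge3.
\]
In dimension one, the upper bound $2$ can also be deduced from \cite{BF14}, and the upper bound $\kappa_1$ from \cite{BF14} together with \cite{Virk}. Our contribution thus lies in the dimensions $k\geq2$, where to our knowledge both the bounds and the matching examples are new. Section~\ref{sec:mapper} draws the consequences for multiscale mappers (Theorem~\ref{thm:MM}) and Reeb spaces (Theorem~\ref{thm:reeb}).

\section{Topological background and width}
\label{sec:background}

\myparagraph{Spaces and covers.}
Throughout, $X$ is a path-connected compact Hausdorff space with a bounded pseudometric $d$. Homology has coefficients in a fixed field, for example $\Z_2$, and we identify the homology of a simplicial complex $K$ with that of its realization $|K|$. The barycentric subdivision of $K$ is denoted by $K'$.

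Covers consist of nonempty open sets, and a cover is \emph{path connected} if all its elements are. For a cover $\U=\{U_\alpha\}$ and a finite nonempty set $\sigma$ of indices, put
\[
U_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha,\qquad U^\sigma=\bigcup_{\alpha\in\sigma}U_\alpha .
\]
The simplices of the \emph{nerve} $N(\U)$ are the sets $\sigma$ with $U_\sigma\ne\emptyset$.

The \emph{size} $s(A)$ of a subset $A$ is its diameter, the size of a singular cycle is that of its support, and $\smax(\U)=\sup_\alpha s(U_\alpha)$. We let $\lambda(\U)$ be the supremum of all $\delta$ such that each path-connected set of size at most $\delta$ lies in an element of $\U$, or $0$ if there is no such $\delta\geq 0$. This is at least the Lebesgue number defined with arbitrary subsets, so our theorems hold for that number as well.

\myparagraph{Nerve maps.}
Take a partition of unity $\{\varphi_\alpha\}$ with finitely many nonzero members and with closed supports $\mathrm{supp}\,\varphi_\alpha\subseteq U_\alpha$. The \emph{nerve map} $\phi_\U:X\to|N(\U)|$ has the $\varphi_\alpha$ as barycentric coordinates. A class $c$ \emph{dies} in $N(\U)$ if $\phi_{\U*}c=0$, and it \emph{survives} otherwise.

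Let $P$ be compact Hausdorff and $g:P\to X$ continuous. Call a continuous map $\psi:P\to|N(\U)|$ \emph{adapted to $g$} if $g(p)\in U_\alpha$ whenever the $\alpha$-coordinate of $\psi(p)$ is positive. The values at $p$ of two adapted maps lie in a common simplex, so the straight-line homotopy gives the following.

\begin{fact}\label{fact:adapted}
Every map adapted to $g$ is homotopic to $\phi_\U\circ g$. In particular, if $\OO=\{O_i\}$ covers $P$ and $g(O_i)\subseteq U_{\xi(i)}$ for all $i$, then $\xi$ defines a simplicial map $N(\xi):N(\OO)\to N(\U)$, and $\phi_\U\circ g\simeq |N(\xi)|\circ\phi_\OO$.
\end{fact}

We say that $\U$ has \emph{level $m$} if $\widetilde H_i(U_\sigma)=0$ for all $\sigma\in N(\U)$ and $0\le i\le m-1-\dim\sigma$. Level $1$ just means path connected. We use the following nerve theorem, in Gillespie's version for open covers.

\begin{fact}[\cite{Mes01}, {\cite[Theorem 1]{Gil22}}]\label{fact:nerve}
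If an open cover of a topological space has level $m$, then the space and the nerve have isomorphic homology in all dimensions below $m$.
\end{fact}

\myparagraph{Mappers.}
Let $f:X\to Z$ be a continuous map to a metric space. Whenever such a map is considered, $X$ is assumed to be locally path connected. For a cover $\U$ of $Z$, the path components of the sets $f^{-1}(U_\alpha)$ form a path-connected cover $f^*\U$ of $X$, whose nerve is the \emph{mapper}. As in \cite{DMW17}, sizes in $X$ are then measured with the pseudometric $d_f(x,x')=\inf_\gamma\diam f(\gamma)$, where $\gamma$ ranges over the paths from $x$ to $x'$. A path-connected set $A$ has $s(A)=\diam f(A)$, and hence
\begin{equation}\label{eq:pullback}
\smax(f^*\U)\le\smax(\U),\qquad \lambda(f^*\U)\ge\lambda(\U).
\end{equation}

\myparagraph{Width of a class.}
The next definition combines Urysohn's width, in its formulation by covers, with the sweepouts of \cite{NRS21}.

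\begin{definition}[Sweepout and width]
A \emph{sweepout} of $c\in H_k(X)$, $k\geq1$, consists of a finite polyhedron $P$, a continuous map $g:P\to X$ with $c\in g_*H_k(P)$, and a finite cover $\OO$ of $P$. Its \emph{dimension} is $\dim N(\OO)$ and its \emph{size} is $\max_{O\in\OO}s(g(O))$. We write $w_j(c)$ for the infimum of the sizes of the sweepouts of $c$ of dimension at most $j$. The \emph{width} of $c$ is $w(c)=w_{k-1}(c)$.
\end{definition}

For instance, the bands on a thin torus form a one-dimensional sweepout of its fundamental class, which therefore has small width.

\begin{observation}\label{obs:width}
(a) We have $w_0\ge w_1\ge\cdots$, and $w_j(ac+a'c')\le\max\{w_j(c),w_j(c')\}$ for all scalars $a,a'$.
(b) The value $w_j(c)$ does not change if $P$ is allowed to be any space and $\OO$ any open cover with $\dim N(\OO)\le j$.
(c) The value $w_0(c)$ is the infimum of $\max_l s(y_l)$ over all ways of writing $c=\sum_l[y_l]$ with finitely many cycles $y_l$.
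\end{observation}

For (a), take disjoint unions of sweepouts. For (b), recall that every singular class is the image of a class of a finite polyhedron; pull the cover back to it and pass to a finite subcover. For (c), note that a cover with zero-dimensional nerve is a partition into open sets.

Suppose that $H_k(X)$ is finite dimensional. By (a), the sublevel sets of $w$ are subspaces. Hence $w$ takes finitely many values, and there is a \emph{minimal basis} $c_1,\dots,c_b$, by which we mean one that minimizes $\sum w(c_i)$. A \emph{minimal generator basis} in the sense of \cite{DMW17} is a family of cycles $z_1,\dots,z_b$ that represents a basis and minimizes $\sum s(z_i)$.

\begin{proposition}\label{prop:basis}
For such bases, and for scalars $a_i$ that are not all zero,
\[
w\Big(\sum a_ic_i\Big)=\max_{a_i\ne0}w(c_i),\qquad w_0\Big(\sum a_i[z_i]\Big)=\max_{a_i\neq0}s(z_i).
\]
In particular, $w([z_i])=s(z_i)$ when $k=1$.
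\end{proposition}
\begin{proof}
Observation~\ref{obs:width} gives ``$\le$'' in both cases. Let $i$ attain the maximum. If the first inequality were strict, replacing $c_i$ by the linear combination would give a basis of smaller total width. If the second were strict, the combination would equal $\sum_l[y_l]$ with all $s(y_l)<s(z_i)$. Some $[y_l]$ has a nonzero $[z_i]$-coordinate, and replacing $z_i$ by this $y_l$ contradicts minimality.
\end{proof}

\section{Survival of $H_k$-classes in nerves}
\label{sec:nerves}

In this section we state the main result, prove it, and show that its constants cannot be improved.

\begin{theorem}\label{thm:main}
Let $\U$ be a path-connected cover of $X$, let $k\ge1$, and let $c\in H_k(X)$.
\begin{itemize}
\item[i.] If $w(c)<\lambda(\U)$, then $c$ dies in $N(\U)$.
\item[ii.] If $c$ dies in $N(\U)$, then $w(c)\le2\smax(\U)$.
\item[iii.] More generally, if $\U$ has level $m$ with $1\le m\le k$ and $c$ dies in $N(\U)$, then $w_{k-m}(c)\le2\smax(\U)$.
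\end{itemize}
\end{theorem}

In terms of bases the result reads as follows. The case $k=1$ of part (ii) is the theorem of \cite{DMW17} with $2$ in place of $4$.

\begin{corollary}\label{cor:basis}
Let $H_k(X)$ be finite dimensional and let $\U$ be path connected.
\begin{itemize}
\item[i.] In a minimal basis, the classes with $w(c_i)<\lambda(\U)$ die, and the classes with $w(c_i)>2\smax(\U)$ have linearly independent images in $H_k(N(\U))$.
\item[ii.] Suppose that $\U$ has level $k$. In a minimal generator basis, the cycles with $s(z_i)<\lambda(\U)$ die, the images of the others generate $H_k(N(\U))$, and the cycles with $s(z_i)>2\smax(\U)$ have linearly independent images.
\end{itemize}
\end{corollary}

\subsection{From nerves to sweepouts}

The usual proof of the nerve theorem \cite[Section 4.G]{Hat02} builds a space over the nerve whose fibers are the intersections $U_\sigma$. We have no control over these. The unions $U^\sigma$, on the other hand, are small and path connected, so we use them as fibers instead. Since a different choice of fibers is needed in Section~\ref{sec:geodesic}, we describe the construction, a homotopy colimit, in general.

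Let $K$ be a simplicial complex, and let nonempty sets $A_\sigma\subseteq X$, $\sigma\in K$, be given with $A_\sigma\subseteq A_\tau$ whenever $\sigma\subseteq\tau$. For a simplex $\rho=(\sigma_0\subsetneq\dots\subsetneq\sigma_n)$ of $K'$, put $A_\rho=A_{\sigma_0}$. If $\rho'$ is a face of $\rho$, then $A_\rho\subseteq A_{\rho'}$. Define
\[
E=\Big(\bigsqcup_{\rho\in K'}A_\rho\times|\rho|\Big)\Big/\sim,
\]
where the subset $A_\rho\times|\rho'|$ of $A_\rho\times|\rho|$ is glued to $A_{\rho'}\times|\rho'|$ by inclusion. The two projections give maps $e:E\to X$ and $\pi:E\to|K|$, and a point of $E$ is determined by its two images. The fiber of $\pi$ over an interior point of $\rho$ is $A_\rho$.

The next proposition rests on the skeleton-by-skeleton comparison behind the Leray spectral sequence and Quillen's fiber theorem \cite{Qui78}; see \cite{PS19} for a use of that spectral sequence with Reeb spaces.

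\begin{proposition}\label{prop:kernel}
Let $1\le m\le k$, and suppose that $\widetilde H_i(A_\sigma)=0$ for all $\sigma\in K$ and $i<m$. If $a\in H_k(E)$ and $\pi_*a=0$, then
\[
w_{k-m}(e_*a)\le\sup_{\sigma\in K}s(A_\sigma).
\]
Moreover, $\pi_*:H_m(E)\to H_m(K)$ is surjective.
\end{proposition}
\begin{proof}
Let $B^n$ be the $n$-skeleton of $|K'|$ and $E^n=\pi^{-1}(B^n)$, with $B^{-1}=\emptyset$. The space $E^n$ is obtained from $E^{n-1}$ by attaching $A_\rho\times|\rho|$ along $A_\rho\times\partial|\rho|$ for each $n$-simplex $\rho$. Hence the map $H_i(E^n,E^{n-1})\to H_i(B^n,B^{n-1})$ is the direct sum, over these $\rho$, of the maps $H_{i-n}(A_\rho)\to H_{i-n}(\mathrm{point})$. It is surjective for all $i$ and bijective for $i<n+m$.

Fix $j\ge-1$. We claim that for all $n\ge j$ the map
\[
H_i(E^n,E^j)\to H_i(B^n,B^j)
\]
is bijective for $i\le j+m$ and surjective for $i=j+m+1$. This is trivial for $n=j$. For $n>j$, compare the exact sequence
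\begin{multline*}
H_{i+1}(E^n,E^{n-1})\to H_i(E^{n-1},E^j)\to H_i(E^n,E^j)\\
\to H_i(E^n,E^{n-1})\to H_{i-1}(E^{n-1},E^j)
\end{multline*}
with the corresponding sequence for $B$, and use induction on $n$. If $i\le j+m$, the first comparison map is surjective and the second, fourth and fifth are bijective. If $i=j+m+1$, the second and fourth are surjective and the fifth is bijective. The five lemma proves the claim. Every compact subset of $|K|$ lies in some $B^n$, and so every compact subset of $E$ lies in some $E^n$. The claim therefore holds for $H_i(E,E^j)\to H_i(|K|,B^j)$ too. Taking $j=-1$ gives the last assertion of the proposition.

Now take $j=k-m$. Since $\pi_*a=0$ and $H_k(E,E^j)\to H_k(|K|,B^j)$ is injective, $a$ vanishes in $H_k(E,E^j)$. Thus $a$ comes from $H_k(E^j)$. For $\sigma\in K$, let $O_\sigma\subseteq E^j$ be the preimage of the open star of the vertex $\sigma$ of $K'$. A point of $E^j$ over the interior of $(\sigma_0\subsetneq\dots\subsetneq\sigma_n)$ lies in exactly the sets $O_{\sigma_0},\dots,O_{\sigma_n}$, where $n\le j$. Its image under $e$ lies in $A_{\sigma_0}$, and hence in every $A_{\sigma_l}$. So the sets $O_\sigma$ cover $E^j$, their nerve has dimension at most $j$, and $e(O_\sigma)\subseteq A_\sigma$. Observation~\ref{obs:width}(b) completes the proof.
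\end{proof}

\begin{proposition}\label{prop:lift}
Let $\V$ be a cover of $X$ such that $N(\V)$ is a subcomplex of $K$ and $V_\sigma\subseteq A_\sigma$ for all $\sigma\in N(\V)$. Then there is a continuous map $\zeta:X\to E$ with $e\circ\zeta=\id$ and $\pi\circ\zeta=\phi_\V$.
\end{proposition}
\begin{proof}
Let $\{\varphi_\alpha\}$ be the partition of unity defining $\phi_\V$. Given $x_0\in X$, let $\tau$ be the set of indices $\alpha$ with $x_0\in\mathrm{supp}\,\varphi_\alpha$. Then $W=V_\tau\setminus\bigcup_{\alpha\notin\tau}\mathrm{supp}\,\varphi_\alpha$ is an open neighborhood of $x_0$. It satisfies $\phi_\V(W)\subseteq|\tau|$, and $W\subseteq A_\sigma$ for all faces $\sigma$ of $\tau$. The maps $W\times|\rho|\to E$, for the finitely many simplices $\rho$ that subdivide $\tau$, combine to a continuous map $W\times|\tau|\to E$. Therefore $\zeta(x)=(x,\phi_\V(x))$ is well defined and continuous on $W$.
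\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proof of (i): Take a sweepout $(P,g,\OO)$ of $c$ of dimension at most $k-1$ and size less than $\lambda(\U)$. Replace the elements of $\OO$ by their path components, which are open, and pass to a finite subcover. This increases neither the dimension nor the size. Each $g(O)$ is now path connected, so it lies in an element of $\U$. By Fact~\ref{fact:adapted}, $(\phi_\U\circ g)_*$ factors through $H_k(N(\OO))=0$.

Proof of (ii) and (iii): Part (ii) is the case $m=1$ of (iii). Take $K=N(\U)$ and $A_\sigma=U^\sigma$. The sets $U_\alpha$, $\alpha\in\sigma$, have a common point, so $s(A_\sigma)\le2\smax(\U)$. They form a cover of $A_\sigma$ of level $m$ whose nerve is a simplex, so $\widetilde H_i(A_\sigma)=0$ for $i<m$ by Fact~\ref{fact:nerve}. (For $m=1$ this only says that $A_\sigma$ is path connected.) Let $\zeta$ be given by Proposition~\ref{prop:lift} with $\V=\U$, and put $a=\zeta_*c$. Then $e_*a=c$ and $\pi_*a=\phi_{\U*}c=0$, so Proposition~\ref{prop:kernel} gives the bound.
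\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
The assertions on death and independence follow from Theorem~\ref{thm:main}, Proposition~\ref{prop:basis} and the inequality $w\le w_0$. It remains to see that $\phi_{\U*}$ is onto $H_k(N(\U))$ when $\U$ has level $k$. This is a known form of the nerve theorem (compare \cite{Mes01,Gil22,Ram23}), and we include a short argument.

With $E$ as in the previous proof, $\pi_*$ is onto $H_k(N(\U))$ by Proposition~\ref{prop:kernel}. So it suffices to show that $\pi g\simeq\phi_\U eg$ for every map $g$ from a finite polyhedron $P$ to $E$. Let $O_\alpha$ be the set of $p\in P$ such that $eg(p)\in U_\alpha$ and $\pi g(p)$ has positive $\alpha$-coordinate. These open sets cover $P$, because a point over the interior of $(\sigma_0\subsetneq\dots\subsetneq\sigma_n)$ is sent by $e$ into $U^{\sigma_0}$. A subordinate partition of unity gives a map $\psi:P\to|N(\U)|$ adapted to $eg$, with $\psi(p)$ in the smallest simplex containing $\pi g(p)$. Thus $\pi g\simeq\psi\simeq\phi_\U eg$.
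\end{proof}

\subsection{Tightness of the two thresholds}

To bound widths from below we use a homological variant of the fiber contraction argument of Gromov and Guth \cite{Gro88,Guth05}.

\begin{proposition}\label{prop:carrier}
Let $\iota:X\to\Omega$ be continuous and $r>0$. Suppose that each nonempty path-connected set $A\subseteq X$ with $s(A)<r$ is assigned a contractible subspace $\Phi(A)\subseteq\Omega$ containing $\iota(A)$, in such a way that $A\subseteq B$ implies $\Phi(A)\subseteq\Phi(B)$. Then every $c\in H_k(X)$ with $\iota_*c\ne0$ has $w(c)\ge r$.
\end{proposition}
\begin{proof}
Let $(P,g,\OO)$ be a sweepout of $c$ of dimension at most $k-1$ and size less than $r$. We show that $\iota_*c=0$. Triangulate $P$ so finely that each closed simplex $\tau$ lies in an element of $\OO$. Let $\sigma(\tau)$ be the set of indices of the elements containing $\tau$; it has between $1$ and $k$ members. Let $C(\tau)$ be the path component of $O_{\sigma(\tau)}$ that contains $\tau$.

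If $\tau_0\subseteq\tau_1$, then $\sigma(\tau_0)\supseteq\sigma(\tau_1)$ and $C(\tau_0)\subseteq C(\tau_1)$, with $C(\tau_0)=C(\tau_1)$ when $\sigma(\tau_0)=\sigma(\tau_1)$. So $C$ takes at most $k$ values along any chain of simplices. It therefore defines a simplicial map from $P'$ onto a complex $Q$ of dimension at most $k-1$, whose simplices are chains $C_0\subsetneq\dots\subsetneq C_n$ of subsets of $P$.

By the acyclic carrier theorem \cite[\S13]{Mun84}, there is an augmentation-preserving chain map $\mu$ from the simplicial chains of $Q$ to the singular chains of $\Omega$ that is carried by $(C_0\subsetneq\dots\subsetneq C_n)\mapsto\Phi(g(C_n))$. On the simplicial chains of $P'$, the maps $\mu\circ C_\#$ and $(\iota g)_\#$ are both carried by $(\tau_0\subsetneq\dots\subsetneq\tau_n)\mapsto\Phi(g(C(\tau_n)))$. By the same theorem they are chain homotopic. Hence $(\iota g)_*$ factors through $H_k(Q)=0$.
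\end{proof}

A \emph{box} in a torus is a product of nonempty proper connected subsets of its circle factors. Boxes are contractible.

\begin{proposition}\label{prop:torus}
Let $X$ be the $k$-torus, $k\geq 1$, and let $f:X\to[-1,1]^k$ be given by $f(\theta_1,\dots,\theta_k)=(\cos\theta_1,\dots,\cos\theta_k)$. The fundamental class of $X$ has width at least $2$ with respect to $d_f$. For every $\varepsilon\in(0,1)$ it dies in the mapper of some cover $\U$ with $\smax(f^*\U)\le\smax(\U)\le1+k\varepsilon$.
\end{proposition}
\begin{proof}
If $A$ is path connected and $s(A)<2$, then no projection of $A$ to a circle factor contains both $0$ and $\pi$. The product $\Phi(A)$ of these projections is thus a box, and Proposition~\ref{prop:carrier} with $\iota=\id$ gives the bound on the width.

Let $\U$ consist of the sets $J_1\times\dots\times J_k$, where $J_1$ is $[-1,\varepsilon)$ or $(-\varepsilon,1]$ and the other factors range over a finite cover of $[-1,1]$ by intervals of length at most $\varepsilon$. The elements of $f^*\U$ are the products $C_\pm\times W$, where $C_-$ and $C_+$ are two overlapping arcs and $W$ ranges over a cover $\W$ of the $(k-1)$-torus $X_1$. Take partitions of unity $\{\chi_-,\chi_+\}$ and $\{\varphi_W\}$ for these two covers. The nerve map with coordinates $\chi_\pm\varphi_W$ factors through $\chi_+\times\id:X\to[0,1]\times X_1$, and $H_k([0,1]\times X_1)=0$.
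\end{proof}

\begin{remark}
The threshold in Theorem~\ref{thm:main}(i) is tight as well. Take a large flat $k$-torus, cover it by its balls of radius $2$, and then truncate the metric at $1$. We get $\lambda(\U)=1$, and the fundamental class has width at most $1$. It survives by the nerve theorem.
\end{remark}

\section{$H_k$-classes of geodesic spaces}
\label{sec:geodesic}

We now assume that $d$ is a metric that induces the topology of $X$, and that any two points $x,y$ are joined by a path of length $d(x,y)$. Put
\[
\kappa_k=\tfrac12\min\{k+1,4\}.
\]
This is the diameter of the complete metric graph on $k+1$ vertices with edges of unit length, which is how it enters the proof.

\begin{theorem}\label{thm:geodesic}
Let $k\ge1$.
\begin{itemize}
\item[i.] If $\U$ is a path-connected cover of a compact geodesic space $X$ and $c\in H_k(X)$ dies in $N(\U)$, then $w(c)\le\kappa_k\,\smax(\U)$.
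\item[ii.] For every $\varepsilon>0$ there are a compact geodesic space $X$, a finite path-connected cover $\U$ with $\smax(\U)\le1+\varepsilon$, and a class $c\in H_k(X)$ that dies in $N(\U)$ and has $w(c)\ge\kappa_k$.
\end{itemize}
\end{theorem}

\subsection{The upper bound}

We replace the fibers $U^\sigma$ by graphs of geodesics; graphs also serve as fibers in \cite{NRS21}. A $k$-cycle is filled by simplices with $k+2$ vertices, which suggests using graphs on $k+2$ points. The connectedness of the cover elements lets us save one point.

Write $s=\smax(\U)$. Let $\delta>0$ be so small that each open ball $B(x,2\delta)$ lies in an element $U_{\xi(x)}$ of $\U$, and let $\V=\{B(x,\delta)\}_{x\in X}$. Let $L$ be the Vietoris complex of $\U$, whose simplices are the finite subsets of $X$ that lie in an element of $\U$. Let $K\subseteq L$ consist of the simplices that can be partitioned into at most $k+1$ sets of size at most $2\delta$, which we call \emph{clusters}. A simplex of $N(\V)$ lies in $B(x,2\delta)$ for each of its vertices $x$, so $N(\V)\subseteq K\subseteq L$.

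\begin{claim}\label{claim:inj}
The map $H_k(K)\to H_k(L)$ is injective.
\end{claim}
\begin{proof}
It suffices to show that the boundary of each $(k+1)$-simplex of $L$ bounds in $K$. We use oriented chains, where a symbol with a repeated vertex stands for zero. Fix $x_0,\dots,x_k\in U_\alpha$, and put $b(y)=\partial[x_0,\dots,x_k,y]$ for $y\in U_\alpha$. This is a cycle of $K$, since $K$ contains the $k$-skeleton of $L$. For $y,y'\in U_\alpha$, the identity $\partial\partial[x_0,\dots,x_k,y,y']=0$ gives
\[
b(y')-b(y)=(-1)^k\,\partial\sum_{i=0}^k(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_k,y,y'].
\]
If $d(y,y')\le2\delta$, each simplex on the right consists of $k$ points and the cluster $\{y,y'\}$, so it belongs to $K$. As $U_\alpha$ is path connected, any $y\in U_\alpha$ can be reached from $x_k$ by finitely many such steps. Hence $b(y)$ is homologous in $K$ to $b(x_k)=0$.
\end{proof}

\begin{claim}\label{claim:dowker}
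If $c$ dies in $N(\U)$, then $\phi_{\V*}c$ vanishes in $H_k(L)$.
\end{claim}
\begin{proof}
We use Dowker's map \cite{Dow52}. A choice of points $x_\sigma\in U_\sigma$ defines a simplicial map $\mu:N(\U)'\to L$, $\sigma\mapsto x_\sigma$. Let $\xi':N(\V)'\to N(\U)'$ be the simplicial map $\tau\mapsto\xi(\tau)$, whose realization is homotopic to $|N(\xi)|$. Let $\nu:N(\V)'\to N(\V)$ send each $\tau$ to one of its vertices; this is a simplicial approximation of the identity.

For a chain $\tau_0\subsetneq\dots\subsetneq\tau_n$ in $N(\V)$ and $v\in\tau_0$, all the points $x_{\xi(\tau_i)}$ and $\nu(\tau_i)$ lie in $U_{\xi(v)}$. So $\mu\circ\xi'$ and $\nu$ are contiguous as maps to $L$. The image of $\phi_{\V*}c$ in $H_k(L)$ is therefore $\mu_*N(\xi)_*\phi_{\V*}c$, which equals $\mu_*\phi_{\U*}c=0$ by Fact~\ref{fact:adapted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}(i)]
Fix a shortest path $\gamma_{xy}=\gamma_{yx}\subseteq X$ for each pair of points, with $\gamma_{xx}=\{x\}$. For $\sigma\in K$ put
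\[
A_\sigma=\bigcup_{x\in\sigma}B(x,\delta)\ \cup\bigcup_{x,y\in\sigma}\gamma_{xy}.
\]
These sets are path connected and increase with $\sigma$. To bound their size, partition $\sigma$ into at most $k+1$ clusters and let $x,y,x',y'\in\sigma$. The paths $\gamma_{xy}$ and $\gamma_{x'y'}$ are opposite sides of a geodesic quadrilateral with corners $x,y,y',x'$, and we are free to swap $x'$ and $y'$. Call a side \emph{long} if its ends lie in different clusters. Long sides have length at most $s$, and the other sides have length at most $2\delta$.

If $k=2$, two of the four corners share a cluster, and after a swap if necessary they are adjacent. Then at most three sides are long. If $k=1$, the number of long sides is even, and if it is four, a swap reduces it to two. So for every $k$ we obtain a quadrilateral with at most $2\kappa_k$ long sides. Its length is at most $2\kappa_ks+8\delta$, and its diameter is at most half of that. Allowing for the balls, we get $s(A_\sigma)\le\kappa_ks+6\delta$.

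Form $E$ from $K$ and the sets $A_\sigma$, and let $\zeta$ be given by Proposition~\ref{prop:lift}. By Claims~\ref{claim:inj} and~\ref{claim:dowker}, $\pi_*\zeta_*c=0$ in $H_k(K)$. Proposition~\ref{prop:kernel} with $m=1$ yields $w(c)\le\kappa_ks+6\delta$, and we let $\delta\to0$.
\end{proof}

\begin{remark}
If $\U$ is not path connected, allow $k+2$ clusters in the definition of $K$. Then $K$ contains the $(k+1)$-skeleton of $L$, Claim~\ref{claim:inj} is immediate, and the same proof gives $w(c)\le\kappa_{k+1}\smax(\U)$.
\end{remark}

\subsection{Matching examples}

For $k=1$, cover a circle of length $2$ by two arcs. Then $\smax(\U)\le1$ and the nerve is an edge. The fundamental class has width at least $1$, by Proposition~\ref{prop:carrier} with $\Phi(A)=A$.

For the rest of this section let $k\ge2$ and $n=\min\{k,3\}$, so that $\kappa_k=(n+1)/2$. We start from a large manifold $Y$ whose fundamental class dies in the nerve of a cover by possibly disconnected sets. We then attach a separate graph to each of these sets, which makes it connected and of size about $1$. Finally we check that the graphs do not bring the width below $\kappa_k$.

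\myparagraph{The manifold.}
Let $\Delta\subset\R^{n+1}$ be the standard $n$-simplex and $\Sigma$ its boundary. Call a subset of $\Sigma$ \emph{simple} if it lies in one facet or consists only of vertices.

\begin{claim}\label{claim:spine}
There are a continuous surjection $p_0$ from $\Sigma$ onto a contractible compact set $T_0\subset\R^{n+1}$ and a homotopy equivalence $h:\Sigma\to\Sigma$ such that each $t\in T_0$ has a neighborhood $O$ for which $h(p_0^{-1}(O))$ is simple.
\end{claim}
\begin{proof}
For $y\in\Sigma$, let $y_{(2)}$ be its second smallest coordinate, counted with multiplicity, and put $p_0(y)_i=\max\{y_i,y_{(2)}\}$. The image $T_0$ consists of the nonnegative vectors $t$ whose minimum coordinate is attained at least twice and which satisfy $\sum_it_i-\min_it_i=1$. It is star-shaped about $t^*=(1/n,\dots,1/n)$. The points of the fiber over $t$ arise from $t$ by replacing one minimal coordinate by $0$.

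Let $h(y)\in\Delta$ have coordinates proportional to $\max\{0,\frac1{n+1}-y_i\}$. Some coordinate of $y$ is $0$ and some coordinate is at least $1/n$, so $h(y)$ is defined and lies in $\Sigma$. Since $y_i=0$ implies $h(y)_i>0$, the map $h$ has no fixed point. It is thus homotopic to the antipodal map of the sphere $\Sigma$.

Near the fiber over $t^*$, exactly one coordinate of $y$ is less than $\frac1{n+1}$, so $h(y)$ is a vertex. If $t\ne t^*$, let $t_i$ be a maximal coordinate of $t$. It is not minimal, so on the fiber over $t$ we have $y_i=t_i=\max_l y_l\ge1/n$. Hence the $i$-th coordinate of $h$ vanishes near this fiber. As $p_0$ is a closed map, each neighborhood of the fiber over $t$ contains the preimage of a neighborhood of $t$.
\end{proof}

Let $M=(\R/\Z)^{k-n+1}$, and put
\[
Y=\Sigma\times M,\qquad T=T_0\times M,\qquad p=p_0\times\id:Y\to T.
\]
Then $Y$ is a closed orientable $k$-manifold, and $H_k(T)=0$ because $\dim M<k$. We give $M$ and $T$ the maximum product metrics. For $y\in Y$, we write $h(y)$ for the value of $h$ on the first component of $y$.

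By Claim~\ref{claim:spine} and compactness, there is $\theta\in(0,1/20)$ such that
\begin{equation}\label{eq:simple}
h(p^{-1}(B))\text{ is simple for every }B\subseteq T\text{ of diameter at most }5\theta.
\end{equation}
Cover $T$ by finitely many nonempty open sets $O_\alpha=O^0_\alpha\times I_\alpha$ of diameter at most $\theta$, where each $I_\alpha$ is a box. Let $V_\alpha=p^{-1}(O_\alpha)$ and $\V=\{V_\alpha\}$. Since $p$ is onto, $\V$ has the same nerve as $\{O_\alpha\}$. By Fact~\ref{fact:adapted}, $\phi_\V$ factors through $T$ up to homotopy, so the fundamental class $[Y]$ dies in $N(\V)$.

Identify $\Sigma$ with a smooth sphere, and give $Y$ a Riemannian metric $d_Y$ scaled up so far that
\begin{equation}\label{eq:scale}
d_Y(y,y')\le2\quad\Longrightarrow\quad d_T(p(y),p(y'))\le\theta\ \text{ and }\ \|h(y)-h(y')\|<1.
\end{equation}

\myparagraph{The space and its cover.}
Let $\delta=\varepsilon/3$. For each $\alpha$, choose a finite set $S_\alpha\subseteq V_\alpha$ whose open $\delta$-neighborhood in $Y$ contains $V_\alpha$. Attach to $Y$ a tree $C_\alpha$ consisting of a new \emph{center} $o_\alpha$ and a \emph{leg} of length $2$ from $o_\alpha$ to each point of $S_\alpha$. Subdivide the legs into edges of length at most $\delta$, with the midpoint of each leg among the vertices. Join every two distinct vertices of $C_\alpha$, including those in $S_\alpha$, by a new edge of length $1$, called a \emph{shortcut}. Let $G_\alpha$ be the union of $C_\alpha$ and its shortcuts. The graphs $G_\alpha$ are disjoint outside $Y$, and $G_\alpha\cap Y=S_\alpha$.

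Let $X=Y\cup\bigcup_\alpha G_\alpha$, with the induced length metric $d$. This is a compact geodesic space. The shortcuts ensure that $s(C_\alpha)\le1+\delta$. The open $\delta$-neighborhood $U_\alpha$ of $C_\alpha$ in $X$ is therefore a path-connected set of size at most $1+\varepsilon$, and it contains $V_\alpha$. Complete the sets $U_\alpha$ to a cover $\U$ of $X$ by adding finitely many open $\delta$-balls.

Let $c\in H_k(X)$ be the image of $[Y]$. By Fact~\ref{fact:adapted}, the restriction of $\phi_\U$ to $Y$ factors through $\phi_\V$ up to homotopy. Hence $c$ dies in $N(\U)$, and it remains to prove that $w(c)\ge\kappa_k$.

\myparagraph{Distances in $X$.}
Let $X_0=Y\cup\bigcup_\alpha C_\alpha$. Let $D_\alpha\subset C_\alpha$ be the union of the closed half-legs that contain $o_\alpha$. Points of $X_0$ outside all the sets $D_\alpha$ are called \emph{shallow}. A point $x\in X_0$ other than a center has a \emph{foot} $\bar x\in Y$, which is $x$ itself if $x\in Y$ and is otherwise the end in $Y$ of the leg through $x$.

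\begin{claim}\label{claim:metric}
(a) If $\alpha\ne\beta$, then $d(D_\alpha,D_\beta)\ge2$.
(b) If $u,u'$ are shallow and $d(u,u')<1$, then $d_Y(\bar u,\bar u')<1$.
(c) A shortest path of length less than $2$ can be cut at points of $Y$ into at most five pieces, each lying in $Y$ or in a single $G_\alpha$.
\end{claim}
\begin{proof}
A shortest path between points of $X_0$ traverses every shortcut whose interior it enters. A shortest path from $D_\alpha$ to $Y$ thus contains a shortcut or half a leg, and so it has length at least $1$. Every path from $D_\alpha$ to $D_\beta$ meets $Y$, which gives (a).

In (b), a shortest path contains no shortcut, so it stays in $X_0$, and it is too short to reach a center. Taking feet turns it into a path in $Y$ that is no longer.

For (c), consider a part of the path that leaves $Y$ and returns to it. It joins two distinct points of some $S_\alpha$ within $G_\alpha$, so it contains a shortcut or two legs and has length at least $1$. There is hence at most one such part. Besides it, there are at most two pieces in $Y$, one initial piece in a graph, and one final piece in a graph.
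\end{proof}

\myparagraph{A map that detects $c$.}
Choose points $m_\alpha\in I_\alpha$ and put
\[
\Omega_0=(\Sigma\times M)\cup\bigcup_\alpha(\Delta\times\{m_\alpha\})\ \subseteq\ \Delta\times M.
\]
This space arises from $Y$ by attaching cells of dimension $n\le k$, so $H_k(Y)\to H_k(\Omega_0)$ is injective.

We define a continuous map $\psi=(\psi_\Sigma,\psi_M):X\to\Sigma\times M\subseteq\Omega_0$ with $\psi(G_\alpha)\subseteq\Sigma\times I_\alpha$. On $Y$, let $\psi=h\times\id$. For a shallow point $x$, let $\psi(x)=\psi(\bar x)$. On a shortcut of $G_\alpha$ with shallow ends $u$ and $v$, let $\psi_\Sigma$ run along the straight segment from $h(\bar u)$ to $h(\bar v)$, and let $\psi_M$ run along a path in $I_\alpha$. This segment lies in $\Sigma$, because $h(V_\alpha)$ is simple and $n\ge2$. Finally, extend $\psi$ continuously over the rest of the graph $G_\alpha$ with values in the path-connected set $\Sigma\times I_\alpha$. Since $h$ is a homotopy equivalence, $\psi_*c\ne0$ in $H_k(\Omega_0)$.

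Call a nonempty path-connected set $A\subseteq X$ \emph{small} if $s(A)<\kappa_k$. Since $\kappa_k\le2$, Claim~\ref{claim:metric}(c) applies to a shortest path between any two points of a small set $A$. Each of its pieces changes $\psi_M$ by at most $\theta$. If the two points are shallow, each piece also changes the value of $p$ at the foot by at most $\theta$. Here we use \eqref{eq:scale} for pieces in $Y$, and $\diam\, O_\alpha\le\theta$ for pieces in $G_\alpha$. With \eqref{eq:simple} we obtain
\begin{equation}\label{eq:small}
\diam\,\psi_M(A)\le5\theta,\qquad \{h(\bar x): x\in A\text{ shallow}\}\text{ is simple}.
\end{equation}

The \emph{core} $A^\circ$ of a small set $A$ is the union of $A\cap X_0$ and all closed shortcuts contained in $A$. If $A^\circ=\emptyset$, then $A$ is an interval inside one shortcut. Otherwise, let $J$ be a shortcut not contained in $A$. Because $A$ is path connected, $A\cap J$ consists of at most two intervals, each containing exactly one end of $J$. Shrinking these intervals to those ends is a strong deformation retraction of $A$ onto $A^\circ$. In particular, $A^\circ$ is path connected.

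Suppose that $A^\circ\ne\emptyset$ and that $A$ meets no $D_\alpha$. Take the smallest subcomplex of $\Delta$ containing $\psi_\Sigma(A^\circ)$. Its $1$-skeleton is a connected graph, and we let $\Gamma(A)\subseteq\Delta$ be the clique complex of this graph. The next claim is where the value of $\kappa_k$ is used.

\begin{claim}\label{claim:gamma}
The complex $\Gamma(A)$ is contractible and is contained in $\Sigma$.
\end{claim}
\begin{proof}
By \eqref{eq:small}, the set $\psi_\Sigma(A\cap X_0)$ is simple. If it lies in a facet, then so do $\psi_\Sigma(A^\circ)$ and $\Gamma(A)$. A facet has $n\le3$ vertices, and a connected graph on at most three vertices has a contractible clique complex.

Otherwise, $h(\bar x)$ is a vertex of $\Delta$ for each $x\in A\cap X_0$, and we call this vertex the \emph{label} of $x$. Then $\psi_\Sigma(A^\circ)$ is a connected graph on the labels, whose edges are images of shortcuts contained in $A$. By Claim~\ref{claim:metric}(b) and \eqref{eq:scale}, two points of $A\cap X_0$ at distance less than $1$ have the same label.

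Let $n=2$, so that $s(A)<3/2$. If $A$ contains no shortcut, the graph is a point. If $A$ contains a shortcut with ends $u$ and $v$, the distance from its midpoint to a point $x\in A\cap X_0$ is $\frac12+\min\{d(u,x),d(v,x)\}$. So $x$ has the label of $u$ or that of $v$, and the graph is a point or an edge.

Let $n=3$, so that $s(A)<2$. The distance between the midpoints of two distinct shortcuts is $1$ plus the least distance from an end of one to an end of the other. So any two edges of the graph share a vertex, and the graph is a star or a triangle. Thus $\Gamma(A)$ is a tree or a facet of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}(ii) for $k\geq2$]
For a nonempty connected set $S\subseteq M$ of diameter less than $1/2$, let $\langle S\rangle$ be the product of its projections to the circle factors. This is a box. A small set $A$ meets at most one $D_\alpha$ by Claim~\ref{claim:metric}(a), so we may define
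\[
\Psi(A)=\begin{cases}
\emptyset&\text{if }A^\circ=\emptyset,\\
\big(\Sigma\times\langle\psi_M(A)\cup I_\alpha\rangle\big)\cup\big(\Delta\times\{m_\alpha\}\big)&\text{if }A\text{ meets }D_\alpha,\\
\Gamma(A)\times\langle\psi_M(A)\rangle&\text{otherwise.}
\end{cases}
\]
In the second case, $\psi_M(A)$ meets $I_\alpha$, so their union is connected and has diameter at most $6\theta<1/2$. Contracting the box to $m_\alpha$ retracts $\Psi(A)$ onto $\Delta\times\{m_\alpha\}$, so $\Psi(A)$ is contractible. In the third case, $\Psi(A)$ is contractible by Claim~\ref{claim:gamma}. In all cases $\psi(A^\circ)\subseteq\Psi(A)\subseteq\Omega_0$. For small sets $A\subseteq B$ we have $A^\circ\subseteq B^\circ$ and $\Psi(A)\subseteq\Psi(B)$. When $A$ falls under the third case and $B$ under the second, this uses $\Gamma(A)\subseteq\Sigma$.

Let $\Omega$ be the mapping cylinder of $\psi$, obtained from $(X\times[0,1])\sqcup\Omega_0$ by identifying $(x,1)$ with $\psi(x)$. Let $\iota(x)=(x,0)$, so that $\iota_*c\ne0$. For a small set $A$ put
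\[
\Phi(A)=(A\times\{0\})\cup(A^\circ\times[0,1])\cup\Psi(A)\ \subseteq\ \Omega.
\]
This set contains $\iota(A)$ and increases with $A$. If $A^\circ=\emptyset$, it is an interval. Otherwise it deformation retracts onto $\Psi(A)$: first retract $A\times\{0\}$ onto $A^\circ\times\{0\}$, and then slide along the cylinder. So $\Phi(A)$ is always contractible, and Proposition~\ref{prop:carrier} gives $w(c)\ge\kappa_k$.
\end{proof}

\section{$H_k$-classes in multiscale mappers and Reeb spaces}
\label{sec:mapper}

We return to a map $f:X\to Z$ into a metric space and measure widths with $d_f$.

\subsection{Mapper and multiscale mapper}

By \eqref{eq:pullback}, Theorem~\ref{thm:main} holds for the mapper $N(f^*\U)$ with the thresholds $\lambda(\U)$ and $2\smax(\U)$ computed in $Z$. Now let $\{\U_\varepsilon\}_{\varepsilon\ge\varepsilon_0}$ be a tower of covers of $Z$, that is, a family of covers with compatible refinement maps $\U_\varepsilon\to\U_{\varepsilon'}$ for $\varepsilon\le\varepsilon'$. For $a\geq1$, the tower is \emph{$(a,\varepsilon_0)$-good} \cite{DMW16,DMW17} if $\smax(\U_\varepsilon)\le\varepsilon\le\lambda(\U_{a\varepsilon})$ for all $\varepsilon\ge\varepsilon_0$. The nerves $N(f^*\U_\varepsilon)$ form the \emph{multiscale mapper}.

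By Fact~\ref{fact:adapted}, the maps $\phi_{\varepsilon*}:H_k(X)\to H_k(N(f^*\U_\varepsilon))$ induced by the nerve maps commute with the maps of the tower. Their images therefore form a persistence submodule, which is the part of the multiscale mapper that comes from $X$. If $\dim H_k(X)=b<\infty$, its bars, some of which may be empty, start at $\varepsilon_0$ and end at
\[
\varepsilon_i=\inf\{\varepsilon\ge\varepsilon_0:\ \dim\ker\phi_{\varepsilon*}\ge i\},\qquad i=1,\dots,b.
\]

\begin{theorem}\label{thm:MM}
Let $k\geq1$, and let $c_1,\dots,c_b$ be a minimal basis of $H_k(X)$ in order of non-decreasing width. For an $(a,\varepsilon_0)$-good tower and $i=1,\dots,b$,
\[
\tfrac12\,w(c_i)\ \le\ \varepsilon_i\ \le\ a\cdot\max\{w(c_i),\varepsilon_0\}.
\]
\end{theorem}
\begin{proof}
We apply Corollary~\ref{cor:basis}(i) and \eqref{eq:pullback}. If $2\varepsilon<w(c_i)$, the images of $c_i,\dots,c_b$ are independent, so the kernel of $\phi_{\varepsilon*}$ has dimension less than $i$. If $\varepsilon>a\max\{w(c_i),\varepsilon_0\}$, then $\lambda(\U_\varepsilon)\ge\varepsilon/a>w(c_i)$, so the kernel contains $c_1,\dots,c_i$.
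\end{proof}

\subsection{Reeb space}

The \emph{Reeb space} $R_f$ is obtained from $X$ by collapsing each path component of each level set of $f$ to a point. Let $q:X\to R_f$ be the quotient map. Call $f$ \emph{tame} if the connected components of its level sets are path connected and $R_f$ is homeomorphic to a finite polyhedron. Simplicial maps between finite complexes are tame. For tame maps, the next result extends to all dimensions the description of the kernel of $q_*$ given for $H_1$ in \cite[Section 4.2]{DMW17}.

\begin{theorem}\label{thm:reeb}
If $f$ is tame and $k\ge1$, the kernel of $q_*:H_k(X)\to H_k(R_f)$ consists exactly of the classes of width zero.
\end{theorem}
\begin{proof}
Write $f=\bar f\circ q$. The map $q$ is a closed surjection with connected fibers, so preimages of connected sets are connected. For a triangulation $R$ of $R_f$, let $\U_R$ consist of the preimages of the open vertex stars. These sets are open and connected, hence path connected. The nerve of $\U_R$ is $R$, and $q$ is adapted to the identity of $X$, so $q_*=\phi_{\U_R*}$. As $R$ is subdivided, $\smax(\U_R)$ tends to $0$ by the uniform continuity of $\bar f$. By Theorem~\ref{thm:main}(ii), every class in the kernel has width zero.

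The converse follows from Theorem~\ref{thm:main}(i) once we know that $\lambda(\U_R)>0$. If this fails, there are path-connected sets $A_i$ with $\diam f(A_i)\to0$ such that no $q(A_i)$ lies in an open vertex star. In a fixed metric on the polyhedron $R_f$, the diameters of the sets $q(A_i)$ are then bounded away from zero. A subsequence of their closures converges in the Hausdorff distance to a compact connected set $B$, which has more than one point and on which $\bar f$ is constant. But then $q^{-1}(B)$ is a connected subset of a level set, so by tameness $q$ maps it to a single point. This is a contradiction.
\end{proof}

\section{Concluding remarks}

Connectedness of the cover elements alone decides, up to the window between $\lambda(\U)$ and $2\smax(\U)$, which classes of $X$ reach the nerve, and it does so in every dimension. For $k\ge2$ the nerve may also contain classes that do not come from $X$, as the example in \cite{DMW17} shows. Our results exclude such classes only for covers of level $k$.

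Two questions remain. For $k\geq 2$, the extremal spaces of Section~\ref{sec:geodesic} are manifolds with graphs attached, and we have not determined whether $\kappa_k$ is still optimal for fundamental classes of closed Riemannian $k$-manifolds. Also, Theorem~\ref{thm:MM} approximates the widths of a minimal basis by death times, within a constant factor above the scale $\varepsilon_0$. It would be useful to know how closely these widths can be approximated in polynomial time.

\end{document}
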